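\documentclass{amsart}
\usepackage{amssymb}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cg}{{\mathfrak{g}}}
\newcommand{\cm}{{\mathfrak{m}}}
\newcommand{\Lcal}{{\mathcal{L}}}
\newcommand{\ad}{{\rm ad}}
\newcommand{\id}{{\rm id}}
\newcommand{\extd}{{\rm d}}
\newcommand{\tens}{\otimes}
\newcommand{\la}{\triangleright}
\newcommand{\one}{{}_{(1)}}
\newcommand{\two}{{}_{(2)}}

\begin{document}

\title[Invariant forms and pre-Lie algebras]{Invariant forms on Poisson-Lie groups and pre-Lie algebras}
\author{Claude}
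\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the theorem of Majid and Tao that the semiclassical left-covariant differential structures on a Poisson-Lie group correspond to pre-Lie structures on the dual of its Lie algebra, including their criterion for bicovariance. On invariant 1-forms a preconnection is a tensor, and its covariance is ordinary invariance of that tensor. After this reduction, each clause of the theorem is read off from one formula. The correspondence holds for every Poisson-Lie group, and the bicovariance criterion for every connected one. We also deduce the all-orders version for enveloping algebras from the Poincar\'e-Birkhoff-Witt theorem.
\end{abstract}

\maketitle

\section{Introduction}

In Drinfeld's theory \cite{Dri}, the commutator in a quantum group coordinate algebra is governed at first order by a Poisson-Lie group $G$. Linearising the Poisson bracket at the identity makes the dual $\cg^*$ of its Lie algebra into a Lie algebra. If the quantum group also carries a differential calculus \cite{Wor} of classical dimension, then the commutator of a function with a 1-form has a first order term $\gamma$, called a \emph{preconnection} \cite{BM,Haw}. The Leibniz rule makes $\gamma$ Poisson-compatible, and associativity makes it flat.

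Majid and Tao \cite[Corollary 4.2]{MT} showed that a connected and simply connected $G$ has a left-covariant $\gamma$ with these two properties exactly when $\cg^*$ has a pre-Lie structure, and they identified the pre-Lie structures for which $\gamma$ is bicovariant. Their proof starts from three results of Beggs and Majid \cite[Propositions 4.5, 4.6 and Theorem 4.14]{BM}, which treat left covariance, compatibility and bicovariance at the group level. It then expands the curvature and integrates a differential equation over $G$.

Shorter arguments are known for parts of this. Majid and Williams \cite[Section 3]{MW} treat bicovariance for connected $G$. They express right covariance by an infinitesimal identity with a cobracket correction, show that this identity means constancy of coefficients in the right-invariant frame, and then test it in the left-invariant frame. They quote the criteria for compatibility and flatness from \cite{BM,MT}. For those two criteria one can instead extend $\gamma$ to a contravariant connection, check that its torsion and curvature are tensors, and use the theorem that the Koszul bracket of left-invariant forms is the bracket of $\cg^*$ \cite{Wei}. Metric connections are handled this way in \cite{Haw,BB}.

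Here we prove the whole theorem (Corollary~\ref{main}) from the definitions. The Poisson term in the covariance condition vanishes on invariant forms, and it is enough to test the condition there. Covariance on either side is therefore ordinary invariance of a tensor (Lemma~\ref{key}). On the left, this tensor is the product $\Xi$ on $\cg^*$. On the right, it is
\[ \Theta=\Xi-(\id\tens\ad^*)\pi,\]
where $\pi$ is the Poisson tensor. The only further input is the identity $\Lcal_x\pi=\delta x$, obtained by differentiating the definition of a Poisson-Lie group. It gives the torsion, the curvature and the Lie derivative of $\Theta$ by one substitution each, in (\ref{torsion}), (\ref{curvature}) and (\ref{LTheta}). We need no Koszul bracket, group cocycle or corrected infinitesimal covariance law, and the three computations are independent of one another.

What we contribute is this shorter route, and its ingredients have precedents. Passing to invariant forms is the semiclassical counterpart of Woronowicz's description of covariant bimodules \cite{Wor}. Lemma~\ref{key} and the right invariance of $\Theta$ are equivalent to criteria in \cite{BM}, which we reprove. The identity $\Lcal_x\pi=\delta x$ is classical, see \cite{LW}, and it was applied to bicovariance in \cite{MW}, where simple connectedness is already dropped. The curvature computation is an operator form of that in \cite{MT}, with this identity in place of the compatibility hypothesis.

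Section 2 contains the reduction to invariant forms, Section 3 treats bicovariance, and Section 4 treats flatness and concludes the proof. We end with a separate short proof of the companion result of \cite{MT} on enveloping algebras (Proposition~\ref{envel}).

\section{Preliminaries}

\subsection{Semiclassical differentials}

Let $M$ be a Poisson manifold with bracket $\{a,b\}=\pi(\extd a,\extd b)$, and write $\hat a=\{a,-\}$. In a deformation of its functions and 1-forms, the commutators have the form $[a,b]=\lambda\{a,b\}+O(\lambda^2)$ and $[a,\tau]=\lambda\gamma(a,\tau)+O(\lambda^2)$. The axioms of a calculus then lead to the following notions \cite{BM,Haw}.

\begin{definition}
A \emph{preconnection} is a bilinear map $\gamma:C^\infty(M)\times\Omega^1(M)\to\Omega^1(M)$ such that
\begin{equation}\label{pre}
\gamma(ab,\tau)=a\gamma(b,\tau)+b\gamma(a,\tau),\qquad \gamma(a,b\tau)=b\gamma(a,\tau)+\{a,b\}\tau .
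\end{equation}
Put $\gamma_a=\gamma(a,-)$. We call $\gamma$ \emph{Poisson-compatible} if $T=0$ and \emph{flat} if $R=0$, where
\[ T(a,b)=\gamma_a\extd b-\gamma_b\extd a-\extd\{a,b\},\qquad R(a,b)=[\gamma_a,\gamma_b]-\gamma_{\{a,b\}}.\]
\end{definition}

\subsection{Poisson-Lie groups in the left-invariant frame}

Let $G$ be a Lie group with Lie algebra $\cg$. We use the left-invariant frame to regard tensor fields as vector-valued functions on $G$, so that the left-invariant ones are the constants. Thus a 1-form is a function $G\to\cg^*$, and $x\in\cg$ is a left-invariant vector field with $\langle\extd a,x\rangle=xa$. Vector fields, including $\hat a=\{a,-\}$, act on such functions componentwise. The flow of $x$ is right translation by $\exp tx$. Its Lie derivative $\Lcal_x$ acts on constant tensors by the adjoint and coadjoint actions, and on 1-forms by
\begin{equation}\label{Lie}
\Lcal_x\tau=x\tau+\ad^*_x\tau,\qquad\text{where}\quad \langle\ad^*_x\phi,y\rangle=\langle\phi,[y,x]\rangle .
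\end{equation}

Choose a side, left or right, and write $a^g$, $\tau^g$, and so on for pull-backs under translation by $g$ on that side. These depend on a point $h\in G$ and on the parameter $g$. Given a Poisson bracket on $G$, let $\{\ ,\ \}'$ denote the bracket taken in the variable $g$ with $h$ fixed. By definition, $G$ is a \emph{Poisson-Lie group} if its product is a Poisson map. For either choice of side, this says
\begin{equation}\label{PL}
\{a,b\}^g=\{a^g,b^g\}+\{a^g,b^g\}' .
\end{equation}
We assume this from now on. Taking $g=h=e$ gives $\pi(e)=0$. The cobracket $\delta x=x\one\tens x\two$ is the derivative of $\pi$ at $e$ along $x$, and the Lie bracket of $\cg^*$ is given by $\langle[\phi,\psi]_{\cg^*},x\rangle=(\delta x)(\phi,\psi)$. Dually, the bracket of $\cg$ gives $\delta_{\cg^*}\phi=\phi\one\tens\phi\two$, with $\ad^*_x\phi=\phi\one\langle\phi\two,x\rangle$.

For right translations, the last term of (\ref{PL}) at $h$ is $\pi(g)(\extd a(hg),\extd b(hg))$. Put $g=\exp tx$ and differentiate at $t=0$. Since $\pi(e)=0$, we get
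\[ x\{a,b\}=\{xa,b\}+\{a,xb\}+(\delta x)(\extd a,\extd b).\]
We use this identity in two equivalent forms,
\begin{equation}\label{K}
\Lcal_x\pi=\delta x,\qquad \{a,\extd b\}-\{b,\extd a\}-\extd\{a,b\}=-[\extd a,\extd b]_{\cg^*},
\end{equation}
where the last bracket is taken pointwise.

\subsection{Covariant preconnections}

In a left- or right-covariant calculus the coproduct extends to a coaction on 1-forms that is a bimodule map, and so respects commutators. Classically, the coproduct and coaction are $a\mapsto a^g$ and $\tau\mapsto\tau^g$. At order $\lambda$, a commutator in a tensor product has one term from each factor. This gives the covariance condition of \cite[Section 4]{BM} used in \cite{MT}.

\begin{definition}
A preconnection on $G$ is \emph{left-covariant}, respectively \emph{right-covariant}, if for translations on that side and all $a,\tau,g$,
\begin{equation}\label{cov}
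\gamma(a,\tau)^g=\gamma(a^g,\tau^g)+\{a^g,\tau^g\}' .
\end{equation}
It is \emph{bicovariant} if both conditions hold.
\end{definition}

\begin{lemma}\label{key}
Fix a side and a preconnection $\gamma$. There is a unique tensor field $S:T^*G\tens T^*G\to T^*G$ such that $\gamma(a,\omega)=S(\extd a,\omega)$ for all functions $a$ and all invariant 1-forms $\omega$. The preconnection is covariant if and only if $S$ is invariant.
\end{lemma}

\begin{proof}
The invariant forms contain a frame, and the components of $\gamma(-,\omega)$ are derivations of $C^\infty(G)$, that is, vector fields. This gives $S$. Let $E(a,\tau)$ be the left side of (\ref{cov}) minus the right side. By (\ref{pre}) and (\ref{PL}),
\[ E(a,b\tau)-b^gE(a,\tau)=\big(\{a,b\}^g-\{a^g,b^g\}-\{a^g,b^g\}'\big)\tau^g=0 .\]
So $E$ vanishes if and only if it vanishes on invariant forms $\omega$. For these, $\omega^g=\omega$ does not depend on $g$, so the primed bracket is zero and $E(a,\omega)=(S^g-S)(\extd a^g,\omega)$.
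\end{proof}

\begin{proposition}\label{left}
The left-covariant preconnections on $G$ correspond bijectively to the linear maps $\Xi:\cg^*\tens\cg^*\to\cg^*$, by
\begin{equation}\label{formula}
\gamma(a,\tau)=\{a,\tau\}+\Xi(\extd a,\tau).
\end{equation}
Such a preconnection is Poisson-compatible if and only if
\begin{equation}\label{compatible}
\Xi(\phi,\psi)-\Xi(\psi,\phi)=[\phi,\psi]_{\cg^*},\qquad\forall\,\phi,\psi\in\cg^*.
\end{equation}
\end{proposition}

\begin{proof}
For any tensor field $\Xi$, formula (\ref{formula}) defines a preconnection whose tensor $S$ on the left is $\Xi$. By (\ref{pre}), a preconnection is determined by $S$, so all of them arise in this way. By Lemma~\ref{key}, $\gamma$ is left-covariant exactly when $\Xi$ is constant. Substituting (\ref{formula}) into $T$ and using (\ref{K}) gives
\begin{equation}\label{torsion}
T(a,b)=\Xi(\extd a,\extd b)-\Xi(\extd b,\extd a)-[\extd a,\extd b]_{\cg^*},
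\end{equation}
and $\extd a,\extd b$ take arbitrary values at a point.
\end{proof}

\section{Bicovariant preconnections}

We now apply the same lemma on the other side.

\begin{theorem}\label{bicov}
Let $G$ be a Poisson-Lie group. The left-covariant preconnection given by $\Xi$ is bicovariant if and only if the tensor field
\[ \Theta(\phi,\psi)=\Xi(\phi,\psi)-\ad^*_{\pi(\phi,-)}\psi \]
is right-invariant. When $G$ is connected, this holds if and only if
\begin{equation}\label{cross}
\ad^*_x\Xi(\phi,\psi)-\Xi(\ad^*_x\phi,\psi)-\Xi(\phi,\ad^*_x\psi)=\phi(x\one)\,\ad^*_{x\two}\psi
\end{equation}
for all $x\in\cg$ and $\phi,\psi\in\cg^*$, or equivalently
\begin{equation}\label{bi}
\delta_{\cg^*}\Xi(\phi,\psi)-\Xi(\phi\one,\psi)\tens\phi\two-\Xi(\phi,\psi\one)\tens\psi\two=\psi\one\tens[\phi,\psi\two]_{\cg^*}.
\end{equation}
\end{theorem}

\begin{proof}
A right-invariant form $\omega$ has $\Lcal_x\omega=0$, so $x\omega=-\ad^*_x\omega$ by (\ref{Lie}). This is pointwise linear in $x$, so it also holds for the vector field $\hat a=\pi(\extd a,-)$. Hence (\ref{formula}) gives $\gamma(a,\omega)=\Theta(\extd a,\omega)$, and the first claim is Lemma~\ref{key}.

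A connected group is generated by exponentials, so in that case $\Theta$ is right-invariant if and only if $\Lcal_x\Theta=0$ for all $x$. The constant tensor $\ad^*$ is killed by $\Lcal_x$, by the Jacobi identity. Thus (\ref{K}) gives
\begin{equation}\label{LTheta}
(\Lcal_x\Theta)(\phi,\psi)=(\Lcal_x\Xi)(\phi,\psi)-\ad^*_{(\delta x)(\phi,-)}\psi,
\end{equation}
which is the left side of (\ref{cross}) minus the right side. Finally, pairing the second tensor factor of (\ref{bi}) with $x$ gives (\ref{cross}) term by term.
\end{proof}

\section{Flat preconnections}

Write $\Xi_\phi=\Xi(\phi,-)$. The next criterion is \cite[Theorem 4.1]{MT}, without the assumption of compatibility.

\begin{theorem}\label{flat}
On any Poisson-Lie group, the left-covariant preconnection given by $\Xi$ is flat if and only if
\begin{equation}\label{rep}
[\Xi_\phi,\Xi_\psi]=\Xi_{[\phi,\psi]_{\cg^*}},\qquad\forall\,\phi,\psi\in\cg^*.
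\end{equation}
\end{theorem}

\begin{proof}
As operators on $\cg^*$-valued functions, $\gamma_a=\hat a+\Xi_{\extd a}$. We have $[\hat a,\hat b]=\widehat{\{a,b\}}$ by the Jacobi identity, and $[\hat a,\Xi_{\extd b}]=\Xi_{\{a,\extd b\}}$ because $\Xi$ is constant. By (\ref{K}),
\begin{equation}\label{curvature}
R(a,b)=[\Xi_{\extd a},\Xi_{\extd b}]+\Xi_{\{a,\extd b\}-\{b,\extd a\}-\extd\{a,b\}}=[\Xi_{\extd a},\Xi_{\extd b}]-\Xi_{[\extd a,\extd b]_{\cg^*}},
\end{equation}
and again $\extd a,\extd b$ take arbitrary values at a point.
\end{proof}

\subsection{The correspondence with pre-Lie algebras}

A \emph{pre-Lie structure} on a Lie algebra is a bilinear product $\circ$ whose commutator is the given bracket and which satisfies
\[ (u\circ v-v\circ u)\circ w=u\circ(v\circ w)-v\circ(u\circ w).\]
For the product $\Xi$ on $\cg^*$, these two requirements together are (\ref{compatible}) and (\ref{rep}). We arrive at the theorem of Majid and Tao.

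\begin{corollary}\label{main}
Let $G$ be a Poisson-Lie group with Lie algebra $\cg$. Formula (\ref{formula}) is a bijection between pre-Lie structures $\Xi$ on $(\cg^*,[\ ,\ ]_{\cg^*})$ and flat Poisson-compatible left-covariant preconnections on $G$. In particular, one exists if and only if the other does. If $G$ is connected, the preconnection is bicovariant if and only if, for all $\phi,\psi\in\cg^*$,
\begin{equation}\label{Xibi}
\begin{split}
\delta_{\cg^*}\Xi(\phi,\psi)-\Xi(\phi,\psi\one)\tens\psi\two-\psi\one\tens\Xi(\phi,\psi\two)\qquad\\
=\Xi(\phi\one,\psi)\tens\phi\two-\psi\one\tens\Xi(\psi\two,\phi).
\end{split}
\end{equation}
\end{corollary}

\begin{proof}
The bijection follows from Proposition~\ref{left} and Theorem~\ref{flat}. For the last claim, apply Theorem~\ref{bicov} and substitute $[\phi,\psi\two]_{\cg^*}=\Xi(\phi,\psi\two)-\Xi(\psi\two,\phi)$ in (\ref{bi}).
\end{proof}

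\begin{remark}
The crossed module formulation in \cite[Theorems 3.1 and 4.1]{MT} is a rewriting of these conditions. Put $x\la\psi=\ad^*_x\psi$ and $\phi\la'\psi=-\Xi(\phi,\psi)$. Then (\ref{rep}) says that $\la'$ is an action of $\cg^{*\rm op}$. Since $\delta x$ is antisymmetric, (\ref{cross}) becomes the crossed module identity
\[ x\la(\phi\la'\psi)-\phi\la'(x\la\psi)=\langle\phi\two,x\rangle\,\phi\one\la'\psi+\langle\phi,x\two\rangle\,x\one\la\psi .\]
\end{remark}

\begin{example}
The last claim of Corollary~\ref{main} needs connectedness. Take $G=O(2)$ with $\pi=0$, and let $\Xi(\phi,\phi)=\phi$ for a generator $\phi$ of $\cg^*$. This is a pre-Lie structure, and (\ref{Xibi}) holds because $\delta_{\cg^*}=0$. Right translation by a reflection sends $\Theta=\Xi$ to $-\Xi$, so the preconnection is not bicovariant.
\end{example}

\subsection{Enveloping algebras}

For $G=\cm^*$, the dual of a Lie algebra with its linear Poisson bracket, (\ref{formula}) reads $\gamma(x,\extd y)=\extd(x\circ y)$ for $x,y\in\cm$. Majid and Tao showed that this case extends to all orders \cite[Proposition 4.4]{MT}. Their result also has a short proof, which is independent of the above.

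A differential graded algebra $\Omega$ on a Hopf algebra $H=\Omega^0$ over a field $k$ is assumed to be generated by $H$ and $\extd H$. It is \emph{bicovariant} if the coproduct extends to left and right coactions on $\Omega$ that are algebra maps commuting with $\extd$. It is \emph{connected} if $H\cap\ker\extd=k1$. Let $\Lambda^1$ denote its space of left-invariant 1-forms.

We use the graded Poincar\'e-Birkhoff-Witt (PBW) theorem \cite[Appendix B]{Qui}: for a differential graded Lie algebra $L$ in characteristic zero, symmetrisation ${\rm Sym}(L)\to U(L)$ is an isomorphism of complexes. The Lie superalgebra view of such calculi is familiar for $\kappa$-Minkowski space, see \cite{JMPS}.

\begin{proposition}\label{envel}
Let $\cm$ be a finite-dimensional Lie algebra over a field $k$ of characteristic zero. There is a connected bicovariant differential graded algebra on $U(\cm)$ with $\dim\Lambda^1=\dim\cm$ if and only if $\cm$ has a pre-Lie structure.
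\end{proposition}

\begin{proof}
Suppose $\Omega$ is given. Elements $x,y\in\cm$ are primitive, so $\extd y$ and $[x,\extd y]$ are left-invariant. The map $\extd:\cm\to\Lambda^1$ is injective by connectedness, hence bijective, and we define $\circ$ by $[x,\extd y]=\extd(x\circ y)$. The Leibniz rule gives $x\circ y-y\circ x=[x,y]$. The Jacobi identity for $x,y,\extd z$ gives the pre-Lie identity.

Conversely, given $\circ$, let $L=\cm\oplus\extd\cm$ consist of two copies of $\cm$ in degrees $0$ and $1$, with $[x,\extd y]=\extd(x\circ y)$ and $[\extd x,\extd y]=0$. The same two identities say that $L$ is a differential graded Lie algebra. So $\Omega=U(L)$ is a differential graded Hopf algebra with $\Omega^0=U(\cm)$. Projecting either factor of its coproduct to degree zero gives the two coactions. By PBW, $\Omega\cong U(\cm)\tens\bigwedge(\extd\cm)$ with the left coaction on the first factor, so $\Lambda^1=\extd\cm$. As a complex, $\Omega\cong{\rm Sym}(L)$ is the polynomial de Rham complex of $\cm^*$. Its cohomology is $k$ in degree zero, so $\Omega$ is connected.
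\end{proof}

\end{document}
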